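\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{fact}[thm]{Fact}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{discussion}[thm]{Discussion}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }

\begin{document}

\title{Real Exponentiation in Arbitrary Point-free Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Constructive Analysis, Exponentiation, Point-free Topology, Localic Semigroups, One-parameter Semigroups}
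\subjclass[2020]{Primary 18F70; Secondary 26E40, 22A15}

\begin{abstract}
Ng and Vickers constructed $x^\zeta$ point-free for a positive real base $x$. We determine exactly which localic semigroups, monoids and groups admit real exponentiation: squaring must be invertible, and the resulting dyadic powers must be continuous in the exponent. No order, commutativity, separation, overtness or completeness is assumed, and the result holds in any topos with a natural numbers object. For groups and regular monoids, continuity is needed only at the exponent $0$. If they are also locally compact, it is enough that iterated square roots tend to $1$. We show by example that both simplifications fail in general.

The main tool is an extension theorem that is false for point-set spaces: every continuous homomorphism from the positive rationals to a localic semigroup extends uniquely to a homomorphism on $(0,\infty)$.
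\end{abstract}
\maketitle

\section*{Introduction}

Ng and Vickers~\cite{NV} gave a geometric construction of the map
\[
(0,\infty)\times\R\longrightarrow(0,\infty),\qquad (x,\zeta)\longmapsto x^\zeta,
\]
and proved its algebraic laws. Their construction rests on the order of the base: it passes through one-sided reals, and then glues the cases $x\leq1$ and $x\geq1$. The laws, on the other hand, mention only the multiplication of the base. In this paper we therefore take an \emph{arbitrary} point-free semigroup $M$, and ask when there is a map
\[
M\times E\longrightarrow M,\qquad (x,\zeta)\longmapsto x^\zeta
\]
satisfying the exponent laws. Here $E$ is $(0,\infty)$ for semigroups, $[0,\infty)$ for monoids, and $\R$ for groups.

Two conditions are clearly necessary. Squaring must be invertible, which determines $x^q$ for dyadic $q$, and these dyadic powers must be continuous in $q$. In point-set topology that is far from enough, as the additive group of rationals shows: the limits defining $x^\zeta$ may be missing. Our main result, Theorem~\ref{thm:main}, says that point-free the two conditions are always sufficient. For locally compact groups and regular monoids it takes a simpler form (Theorem~\ref{thm:lc}): real exponentiation exists iff squaring is invertible and $x^{1/2^n}\to1$.

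The difficulty is that a general semigroup has no order or uniformity with which to form a limit. We use its multiplication instead.
\begin{itemize}
\item[] \textbf{Step 1:} Define $x^q$ for dyadic $q$, using square roots.
\item[] \textbf{Step 2:} Define $x^a$ for \emph{typical} reals $a$, meaning the points of the smallest strongly dense subspace of $\R$. This uses only continuity.
\item[] \textbf{Step 3:} Write an arbitrary exponent $\zeta$ as a sum $a+b$ of typical reals, and put $x^\zeta:=x^ax^b$.
\item[] \textbf{Step 4:} Use associativity to show that the result is independent of $a$ and $b$.
\end{itemize}
Steps 2--4 use little about $\R$, so we carry them out for exponents in an open cone of an overt localic group (Theorem~\ref{thm:ext}). The decomposition in Step~3 comes from Johnstone's proof of the closed subgroup theorem~\cite{Joh89}. When $M$ is an overt \emph{group}, the extension can also be obtained from the known completeness of such groups~\cite{BV,Man}; see Section~\ref{sec:compare}.

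\subsection*{Outline of Paper}
Section~\ref{sec:prelim} develops the technique of choosing typical points. Section~\ref{sec:ext} proves the Extension Theorem, and Section~\ref{sec:exp} derives the criteria for exponentiation. In Section~\ref{sec:real} we recover the Dedekind exponentiation and logarithms of~\cite{NV}, and enlarge the range of bases. Section~\ref{sec:sharp} gives the counterexamples, and Section~\ref{sec:compare} discusses earlier work.

\section{Preliminaries on Open Maps and Typical Points}\label{sec:prelim}

\subsection{Spaces, Points and Open Maps}
We work in an elementary topos with a natural numbers object. Excluded middle and choice are used only in Example~\ref{exa:polish}.

\begin{conv}[Spaces and points]\label{conv:stage}
A \emph{space} $Y$ is a locale, with frame of opens $\Omega Y$. A \emph{point of $Y$ at stage $T$} is a map $T\to Y$, and to \emph{fix} such a point is to work in the topos $\Sh T$ of sheaves on $T$. Spaces in $\Sh T$ are the same as spaces over $T$, and $Y$ becomes the constant space $Y\times T\to T$. Its opens are, internally, joins of opens coming from $\Omega Y$. We write $y\sqsubseteq y'$ if every open containing $y$ contains $y'$.

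A \emph{localic semigroup} (monoid, group) is a semigroup (monoid, group) object in spaces. We write $m$ for its multiplication.
\end{conv}

A map $p\colon Y\to B$ is \emph{open} if $p^*$ has a left adjoint $p_!$ satisfying the Frobenius law $p_!(A\wedge p^*C)=p_!A\wedge C$. We use the following standard results.

\begin{fact}[{\cite[Chapter V]{JT}, \cite[C3.1, C5.1]{Elephant}}]\label{fact:open}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Open maps are stable under pullback, and $p_!$ commutes with pullback (the Beck--Chevalley condition).
\item An open map with $p_!\top=\top$, called an \emph{open surjection}, is the coequaliser of its kernel pair. In particular it is an epimorphism.
\end{enumerate}
\end{fact}

A space $Y$ is \emph{overt} if $!\colon Y\to1$ is open, for which it suffices that $!^*$ has a left adjoint. We denote that adjoint by $\Pos\colon\Omega Y\to\Omega$. An open $A$ is \emph{positive} if $\Pos(A)$ holds, and $A$ \emph{overlaps} $C$, written $A\between C$, if $A\wedge C$ is positive. Open subspaces and finite products of overt spaces are overt, and a rectangle is positive iff both its sides are. A space in $\Sh T$ is overt and positive iff the corresponding map to $T$ is an open surjection. For an open map $p$ between overt spaces, the Frobenius law gives
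\begin{equation}\label{eq:frob}
p_!A\between C\iff A\between p^*C.
\end{equation}

\begin{defi}
A space is \emph{unordered} if $y\sqsubseteq y'$ implies $y=y'$, for points at every stage.
\end{defi}

This is a weak separation axiom, satisfied by all regular spaces. It also holds for every localic group: maps preserve $\sqsubseteq$, so $x\sqsubseteq y$ implies $y=xx^{-1}y\sqsubseteq xy^{-1}y=x$.

\subsection{Typical Points}

\begin{defi}
Let $Y$ be overt. A subspace $Y'$ is \emph{strongly dense} if it is overt and $\Pos(A|_{Y'})=\Pos(A)$ for all $A\in\Omega Y$. For $A,A'\in\Omega Y$, put
\[
A\sim A'\quad:\Longleftrightarrow\quad\forall C\in\Omega Y.\ (C\between A\Leftrightarrow C\between A').
\]
Since $\Pos$ preserves joins, this is a frame congruence. It defines a subspace $Y^\flat$ of $Y$, whose points we call \emph{typical}.
\end{defi}

Strong density is clearly inherited on restriction to an open of $Y$. The next lemma is known (see~\cite[\S3.1]{Cir}), but its proof is short.

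\begin{lem}\label{lem:least}
A subspace of an overt space $Y$ is strongly dense iff it contains $Y^\flat$.
\end{lem}
\begin{proof}
If $Y'$ is strongly dense and $A|_{Y'}=A'|_{Y'}$, then $\Pos(C\wedge A)=\Pos(C\wedge A')$ for all $C$. Hence $Y^\flat\subseteq Y'$.

Conversely, if $Y^\flat\subseteq Y'$ then $\Pos$ factors through a join-preserving map $\pi\colon\Omega Y'\to\Omega$. The inequalities $A\leq{!^*}\Pos(A)$ and $\Pos({!^*}p)\leq p$ pass to the quotient. They say that $\pi$ is left adjoint to $!^*\colon\Omega\to\Omega Y'$, as required.
\end{proof}

\begin{conv}[``Choosing a point'']\label{conv:choose}
Suppose that at stage $T$ we have a positive overt space $O$ and finitely many strongly dense subspaces of it. By Lemma~\ref{lem:least} in $\Sh T$, their intersection is overt and positive, so it is an open surjection $T'\to T$. At stage $T'$ we have a point of $O$ lying in all the given subspaces. Since $T'\to T$ is epi, two points at stage $T$ are equal if they become equal at stage $T'$. Hence, \emph{when proving an equation}, we may simply choose such a point of $O$.
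\end{conv}

We shall also need to choose one coordinate of a typical pair when the other is already given. This is done by a point-free analogue of the Kuratowski--Ulam theorem.

\begin{lem}[Fibre Lemma]\label{lem:fibre}
An open map $p\colon Y\to B$ between overt spaces restricts to a map $p^\flat\colon Y^\flat\to B^\flat$. For any point $b$ of $B^\flat$, at any stage $T$, the fibre of $p^\flat$ over $b$ is strongly dense in the fibre of $p$ over $b$.
\end{lem}
\begin{proof}
By~\eqref{eq:frob}, both $p^*$ and $p_!$ respect $\sim$. They therefore induce an adjoint pair between $\Omega B^\flat$ and $\Omega Y^\flat$ satisfying the Frobenius law. Thus $p^\flat$ exists and is open, and $p^\flat_!$ is induced by $p_!$.

By Fact~\ref{fact:open}, both fibres are open over $T$. Every open of $Y\times_BT$ is a join of opens $A\times_BV$ with $A\in\Omega Y$ and $V\in\Omega T$. By Beck--Chevalley and Frobenius, the image of $A\times_BV$ in $T$ is $b^*(p_!A)\wedge V$, in whichever of the two fibres we compute it. So the two positivity predicates agree.
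\end{proof}

Taking $B=1$, we see that $Y^\flat$ remains strongly dense in $Y$ at every stage.

\subsection{Cones}
Let $H$ be an overt localic group. Its multiplication is isomorphic to a projection $H\times H\to H$, and so is open. For opens $A,B$ we put $A\cdot B:=m_!(A\times B)$.

\begin{defi}\label{def:cone}
A \emph{cone} in $H$ is an open subsemigroup $S$ that overlaps every open neighbourhood of $1$.
\end{defi}

The main examples are $(0,\infty)$ in $(\R,+)$, and $H$ itself. A cone remains a cone at every stage, since a neighbourhood of $1$ locally contains a constant one.

Until the end of Section~\ref{sec:ext}, $S$ is a cone and
\[
X:=S^\flat,\qquad Z:=(S\times S)^\flat.
\]
The two projections and the multiplication $S\times S\to S$ are open, so all three map $Z$ into $X$. For a point $t$ of $S$ at any stage, define the open
\[
O_t:=\{e\in H\mid e\in S\text{ and }e^{-1}t\in S\}.
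\]
The map $e\mapsto(e,e^{-1}t)$ identifies $O_t$ with the fibre of $m\colon S\times S\to S$ over $t$.

\begin{lem}\label{lem:conditions}
Let $t,t'$ be points of $S$, at any stage. Then $O_t\wedge O_{t'}$ is positive, and each of the following conditions on $e$ defines a strongly dense subspace of $O_t$:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $e\in X$;
\item $e^{-1}t\in X$;
\item $(e,e^{-1}t)\in Z$, provided that $t\in X$;
\item $(e^{-1}t,b)\in Z$, where $b$ is any given point of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
The open $\{e\mid e^{-1}t\in S\text{ and }e^{-1}t'\in S\}$ contains $1$, so it overlaps $S$. This is the first claim.

The maps $e\mapsto e$ and $e\mapsto e^{-1}t$ are open embeddings of $O_t$ in $S$. Restricting $X$ along them gives (T1) and (T2). The Fibre Lemma for $m$ gives (T3). The Fibre Lemma for the second projection shows that $\{u\mid(u,b)\in Z\}$ is strongly dense in $S$, and restricting along $e\mapsto e^{-1}t$ gives (T4).
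\end{proof}

\section{Extending Homomorphisms}\label{sec:ext}

Throughout this section $M$ is an arbitrary localic semigroup.

\subsection{From Typical Exponents to All Exponents}
A \emph{typical homomorphism} is a map $g\colon X\to M$ such that $g(ab)=g(a)g(b)$ for $(a,b)\in Z$. The following argument is in the spirit of Weil's treatment of generically defined group laws~\cite{Weil}, except that nothing can be cancelled in $M$.

\begin{prop}\label{prop:typical}
Every typical homomorphism $g$ extends to a unique homomorphism $F\colon S\to M$. If $\varphi U\in\Omega S$ restricts to $g^*U$ for each $U\in\Omega M$, then
\begin{equation}\label{eq:formula}
F^*U=\bigvee\{\varphi V\cdot\varphi W\mid V\times W\leq m^*U\}.
\end{equation}
\end{prop}
\begin{proof}
All choices below are justified by Lemma~\ref{lem:conditions} and Convention~\ref{conv:choose}.

\step{Step 1: Every point is a product of two typical points}
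Let $\mu\colon X\times X\to S$ be the restriction of $m$. Fix $t\in S$. By (T1) and (T2), the fibre of $\mu$ over $t$ is strongly dense in the positive open $O_t$. Hence $\mu$ is an open surjection, and
\begin{equation}\label{eq:pettis}
\mu_!\big((A\times B)|_{X\times X}\big)=A\cdot B\qquad(A,B\in\Omega S).
\end{equation}
(This step is Johnstone's argument~\cite{Joh89}; see also~\cite[\S3]{Chen}.)

\step{Step 2: Independence of the factorisation}
Let $a,b,a',b'\in X$ with $ab=a'b'=t$. Choose $e\in O_a\wedge O_{a'}$, by (T3) and (T4), such that the four pairs
\[
(e,e^{-1}a),\quad(e^{-1}a,b),\quad(e,e^{-1}a'),\quad(e^{-1}a',b')
\]
lie in $Z$. Then
\[
g(a)g(b)=g(e)\,g(e^{-1}a)\,g(b)=g(e)\,g(e^{-1}t),
\]
and the same calculation applies to $g(a')g(b')$. Thus $(a,b)\mapsto g(a)g(b)$ coequalises the kernel pair of $\mu$. By Fact~\ref{fact:open} there is a unique map $F\colon S\to M$ with
\begin{equation}\label{eq:F}
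F(ab)=g(a)g(b)\qquad(a,b\in X).
\end{equation}
Any homomorphism extending $g$ satisfies~\eqref{eq:F}, which proves uniqueness. Since $F^*U=\mu_!\mu^*F^*U$, equations \eqref{eq:F} and~\eqref{eq:pettis} give~\eqref{eq:formula}.

\step{Step 3: $F$ extends $g$}
Given $t\in X$, choose $e$ with $(e,e^{-1}t)\in Z$. Then $F(t)=g(e)g(e^{-1}t)=g(t)$.

\step{Step 4: $F$ is a homomorphism}
Let $t\in S$ and $b\in X$. Choose $e\in O_t$ with $e\in X$ and $(e^{-1}t,b)\in Z$. Both $e^{-1}t$ and $e^{-1}tb$ then lie in $X$, so
\[
F(t)g(b)=g(e)\,g(e^{-1}t)\,g(b)=g(e)\,g(e^{-1}tb)=F(tb).
\]
Given another point $t'\in S$, choose $a,b\in X$ with $t'=ab$. Applying the last equation twice,
\[
F(t)F(t')=F(t)g(a)g(b)=F(ta)g(b)=F(tt').\qedhere
\]
\end{proof}

\subsection{From a Dense Set of Exponents}
Let $P$ be a discrete semigroup with a homomorphism $i\colon P\to S$. For $d\in P$ and an open $A$ we abbreviate $i(d)\in A$ to $d\in A$. We assume that $P$ is \emph{dense}: every positive open of $S$ contains an element of $P$.

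We call $P$ \emph{full} if it is the inverse image of $S$ under a homomorphism $D\to H$, where $D$ is a discrete group that is dense in $H$ in the same sense. For example, the positive rationals and the positive dyadic rationals are full in $(0,\infty)$. Density and fullness persist at every stage, by Convention~\ref{conv:stage}.

\begin{defi}\label{def:cts}
Let $f\colon P\to M$ be a homomorphism. For $U\in\Omega M$, put
\[
\varphi U:=\bigvee\{A\in\Omega S\mid\forall d\in P.\ (d\in A\Rightarrow f(d)\in U)\}.
\]
\begin{enumerate}[label=(\roman*)]
\item $f$ is \emph{continuous} if $f(d)\in U$ implies $d\in\varphi U$.
\item $f$ is \emph{quasi-continuous} if $f(d)\in U$ and $d\in C$ imply $C\between\varphi U$, for all $C\in\Omega S$.
\item If $M$ is a monoid, $f$ \emph{tends to $1$} if for each open $U\ni1$ of $M$ there is an open $N\ni1$ of $H$ with $S\wedge N\leq\varphi U$.
\end{enumerate}
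\end{defi}

Condition (i) is ordinary continuity for the topology that $S$ induces on the set $P$, so it suffices to check it on a subbase of $M$. It implies (ii), which is a constructive form of Kempisty's notion~\cite{Kem}.

\begin{lem}\label{lem:regularise}
If $f$ is a quasi-continuous homomorphism, there is a unique homomorphism $F\colon S\to M$ with $F^*U\sim\varphi U$ for all $U$. It is given by~\eqref{eq:formula}.
\end{lem}
\begin{proof}
Density and quasi-continuity give the two directions of
\begin{equation}\label{eq:star}
C\between\varphi U\iff\exists d\in P.\ (d\in C\text{ and }f(d)\in U).
\end{equation}
The right-hand side takes joins in $U$ to disjunctions, so $\varphi(\bigvee_kU_k)\sim\bigvee_k\varphi U_k$. By its definition, $\varphi$ preserves finite meets. Hence $g^*U:=(\varphi U)|_X$ defines a map $g\colon X\to M$. By Proposition~\ref{prop:typical}, it remains to show that $g$ is a typical homomorphism, i.e.\ that
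\[
m^*\varphi U\ \sim\ \bigvee\{\varphi V\times\varphi W\mid V\times W\leq m^*U\}
\]
in $\Omega(S\times S)$. It suffices to test against rectangles. We claim that $A\times B$ overlaps either side iff
\begin{equation}\label{eq:witness}
\exists d,e\in P.\ (d\in A,\ e\in B\text{ and }f(de)\in U).
\end{equation}
For the right-hand side this follows from~\eqref{eq:star}, because $f(d)f(e)\in U$ iff $f(d)\in V$ and $f(e)\in W$ for some $V\times W\leq m^*U$.

If $A\times B$ overlaps $m^*\varphi U$, their meet contains a positive rectangle, hence a pair $(d,e)$ from $P$. Then $de\in\varphi U$, so~\eqref{eq:witness} holds. Conversely, given $d,e$ as in~\eqref{eq:witness}, we have $de\in A\cdot B$. So $A\cdot B\between\varphi U$ by~\eqref{eq:star}, and $A\times B\between m^*\varphi U$ by~\eqref{eq:frob}.
\end{proof}

We say that $f$ \emph{extends} if $f=F\circ i$ for some homomorphism $F\colon S\to M$.

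\begin{thm}[Extension Theorem]\label{thm:ext}
Let $S$ be a cone, $P$ a dense semigroup as above, $M$ any localic semigroup, and $f\colon P\to M$ a homomorphism.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P$ is full, then $f$ extends iff it is continuous.
\item If $P$ is full, $M$ is an unordered monoid and $f$ tends to $1$, then $f$ extends.
\item If $M$ is regular, then $f$ extends iff it is quasi-continuous.
\end{enumerate}
An extension is always unique, and is given by~\eqref{eq:formula}.
\end{thm}
\begin{proof}\leavevmode
\step{Step 0: Necessity and uniqueness}
Suppose that $F$ extends $f$. Then $F^*U\leq\varphi U$, and $f(d)\in U$ implies $d\in F^*U$. So $f$ is continuous. If $C\between\varphi U$, then~\eqref{eq:star} gives an element of $P$ in $C\wedge F^*U$. Hence $F^*U\sim\varphi U$, and $F$ is the homomorphism of Lemma~\ref{lem:regularise}.

In Steps 1, 2 and 4, $f$ is quasi-continuous and $F$ is given by that lemma.

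\step{Step 1: If $P$ is full, then $F(i(c))\sqsubseteq f(c)$ for all $c\in P$}
We first observe that, for $A,B\in\Omega S$,
\begin{equation}\label{eq:split}
c\in A\cdot B\ \Longrightarrow\ \exists d,e\in P.\ (c=de,\ d\in A\text{ and }e\in B).
\end{equation}
Indeed, by Beck--Chevalley the open $\{h\in A\mid h^{-1}i(c)\in B\}$ is positive. It thus contains some $d\in D$, and we take $e=d^{-1}c$.

Now suppose $F(i(c))\in U$. By \eqref{eq:formula} and~\eqref{eq:split}, we have $c=de$ with $d\in\varphi V$, $e\in\varphi W$ and $V\times W\leq m^*U$. Hence $f(c)=f(d)f(e)\in U$.

\step{Step 2: Proof of \textup{(i)}}
Let $f$ be continuous and $f(c)\in U$. Since $O_{i(c)}$ is positive, $c\in S\cdot S$, and so $c=de$ for some $d,e\in P$ by~\eqref{eq:split}. There are opens $V\ni f(d)$ and $W\ni f(e)$ with $V\times W\leq m^*U$. By continuity $d\in\varphi V$ and $e\in\varphi W$, so $c\in\varphi V\cdot\varphi W\leq F^*U$. Together with Step~1, this gives $F(i(c))=f(c)$.

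\step{Step 3: Proof of \textup{(ii)}}
As $M$ is unordered, Step~1 reduces us to proving quasi-continuity. Suppose $f(d)\in U$ and $d\in C$. The open $U':=\{y\mid f(d)y\in U\}$ contains $1$, so $S\wedge N\leq\varphi U'$ for some $N\ni1$. Consider the translate $i(d)(S\wedge N)$, which is an open of $S$. By fullness, any element of $P$ in it has the form $de$ with $e\in P$ and $e\in N$, and so is sent by $f$ into $U$. Therefore $i(d)(S\wedge N)\leq\varphi U$. The neighbourhood $i(d)^{-1}C\wedge N$ of $1$ overlaps $S$, and translating by $i(d)$ gives $C\between\varphi U$.

\step{Step 4: Proof of \textup{(iii)}}
Suppose $F(i(c))\in U$. By regularity there are opens $V,W$ with $F(i(c))\in V$, $V\wedge W=\bot$ and $U\vee W=\top$. If $f(c)\in W$, then $F^*V\between\varphi W$ by quasi-continuity, so $F^*V\between F^*W$, which is absurd. Hence $f(c)\in U$. Thus $F(i(c))\sqsubseteq f(c)$, and equality follows since regular spaces are unordered.
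\end{proof}

\subsection{The Exponent Zero}
The space $[0,\infty)$ is not a cone, so its endpoint has to be attached separately.

\begin{lem}\label{lem:zero}
Let $S=(0,\infty)$ and let $M$ be a localic monoid. Suppose that $f\colon P\to M$ tends to $1$ and extends to $F\colon(0,\infty)\to M$. Then $F$ extends to a unique monoid homomorphism $[0,\infty)\to M$.
\end{lem}
\begin{proof}
An open and its closed complement are jointly epic, so restriction embeds $\Omega[0,\infty)$ as a subframe of $\Omega(0,\infty)\times\Omega$. This subframe contains any pair $(A,p)$ for which $p$ implies that $(0,\delta)\leq A$ for some rational $\delta>0$: take the open
\[
A\vee\bigvee\{[0,\delta)\mid p\text{ and }(0,\delta)\leq A\}.
\]
If $1\in U$, find $V\ni1$ with $V\times V\leq m^*U$, and $\delta$ with $(0,\delta)\leq\varphi V$. By~\eqref{eq:formula}, $(0,\delta)\leq(0,\delta)+(0,\delta)\leq F^*U$. So the frame homomorphism $U\mapsto(F^*U,\,1\in U)$ lands in the subframe. It defines the unique map extending $F$ and sending $0$ to $1$. The homomorphism law can be checked with each variable either positive or zero, and in all four cases it is clear.
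\end{proof}

\section{Real Exponents (Arbitrary Base)}\label{sec:exp}

\begin{conv}
In this section $M$ is a localic semigroup, monoid or group, and $E$ is $(0,\infty)$, $[0,\infty)$ or $\R$ respectively. Homomorphisms are of the corresponding kind. We write $\D$ for the set of dyadic rationals, and $\D_E$ for those in $E$. Square brackets denote opens of $M$ defined by a condition on $x$.
\end{conv}

\begin{defi}
A \emph{real exponentiation} on $M$ is a map $M\times E\to M$, $(x,\zeta)\mapsto x^\zeta$, with
\[
x^{\zeta+\eta}=x^\zeta x^\eta,\qquad x^{\zeta\eta}=(x^\zeta)^\eta,\qquad x^1=x,
\]
and, for monoids and groups, $x^0=1$.
\end{defi}

These are the exponent laws of~\cite[\S2]{NV}.

\subsection{Dyadic Exponents}
Suppose that squaring $M\to M$ has an inverse $s$. For $k/2^n\in\D_E$, put
\[
x^{k/2^n}:=(s^nx)^k.
\]
This is well defined because $(s^{n+1}x)^2=s^nx$, and passing to a common denominator shows that $q\mapsto x^q$ is a homomorphism. It is the \emph{only} homomorphism $f\colon\D_E\to M$ with $f(1)=x$, since any such $f$ satisfies $f(2^{-n-1})=sf(2^{-n})$.

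For $q\in\D_E$, consider the condition that, for all $U\in\Omega M$,
\begin{equation}\tag{$\mathrm C_q$}
[x^q\in U]\ \leq\ \bigvee_{n\in\N}\ \bigwedge\big\{[x^r\in U]\ \big|\ r\in\D_E,\ |r-q|<2^{-n}\big\}.
\end{equation}
The meet is taken in the frame $\Omega M$. This is exactly the statement, interpreted in $\Sh M$, that $r\mapsto x^r$ is continuous at $q$ for the generic point $x$. As before, it suffices to check it on a subbase. In particular, $(\mathrm C_0)$ says that the dyadic powers of the generic point tend to $1$.

\subsection{The General Criterion}

\begin{thm}\label{thm:main}
Let $M$ be any localic semigroup, monoid or group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ has a real exponentiation iff squaring is invertible and $(\mathrm C_q)$ holds for all $q\in\D_E$.
\item If $M$ is a group or an unordered monoid, it has a real exponentiation iff squaring is invertible and $(\mathrm C_0)$ holds.
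\item A real exponentiation is unique if it exists. Every homomorphism $F\colon E\to M$, at any stage, is then given by $F(\zeta)=F(1)^\zeta$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $M$ has a real exponentiation. Then $x\mapsto x^{1/2}$ is inverse to squaring, and the exponentiation restricts to the dyadic powers by their uniqueness. The open $\{(x,\zeta)\mid x^\zeta\in U\}$ of $M\times E$ is a join of rectangles, which gives every $(\mathrm C_q)$.

Conversely, assume the conditions in (i) or (ii), and fix $x\in M$. We apply the corresponding part of Theorem~\ref{thm:ext} in $\Sh M$, with $H=\R$, $D=\D$ and $f(q)=x^q$. For groups we take $S=\R$. Otherwise we take $S=(0,\infty)$, and for monoids we then apply Lemma~\ref{lem:zero}. The result is a homomorphism $E\to M$ in $\Sh M$, that is, a map $(x,\zeta)\mapsto x^\zeta$ satisfying all the laws except perhaps $x^{\zeta\eta}=(x^\zeta)^\eta$.

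Let $F\colon E\to M$ be a homomorphism at some stage. It agrees with $\zeta\mapsto F(1)^\zeta$ at $1$, hence on $\D_E$. By the uniqueness in Theorem~\ref{thm:ext} and Lemma~\ref{lem:zero}, applied at that stage, the two are equal. This proves (iii). The remaining law follows by fixing $x$ and $\zeta$ and taking $F(\eta)=x^{\zeta\eta}$.
\end{proof}

The other familiar identities come at no extra cost.

\begin{cor}\label{cor:laws}
Suppose that $M$ and $M'$ have real exponentiations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every homomorphism $h\colon M\to M'$, at any stage, satisfies $h(x^\zeta)=h(x)^\zeta$.
\item The base product law $(xy)^\zeta=x^\zeta y^\zeta$ holds if $M$ is commutative, or if $M$ is a group and $xy=yx$. In a monoid or group, $1^\zeta=1$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main}(iii) to $\zeta\mapsto h(x^\zeta)$, to $\zeta\mapsto x^\zeta y^\zeta$ and to $\zeta\mapsto1$. The second is a homomorphism provided that $x^\zeta$ commutes with $y^\eta$. In a group with $xy=yx$ this follows from (i): conjugation by $y$ fixes $x$, hence $x^\zeta$; so conjugation by $x^\zeta$ fixes $y$, hence $y^\eta$.
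\end{proof}

\begin{discussion}[Geometricity]
Our proofs use frames and smallest strongly dense subspaces, which are not geometric constructions. The outcome is nevertheless geometric. A real exponentiation is a map of spaces subject to equations, so its pullback along a geometric morphism is again a real exponentiation. By uniqueness, it is the one we would have constructed in the new topos.
\end{discussion}

\subsection{A Criterion Using Only Square Roots}
Condition $(\mathrm C_0)$ involves all small dyadic exponents. One would prefer to look only at the exponents $2^{-n}$. The following lemma allows this when the square roots converge uniformly near $1$.

\begin{lem}[Root Lemma]\label{lem:root}
Let $M$ be a localic monoid or group in which squaring has an inverse $s$. Suppose that:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item for each open $V\ni1$, the opens $[s^nx\in V]$, $n\in\N$, cover $M$;
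\item there is an open $K\ni1$ such that, for each open $L\ni1$, we have $K\leq[s^Nx\in L]$ for some $N\geq1$.
\end{enumerate}
Then $(\mathrm C_0)$ holds.
\end{lem}
\begin{proof}
Let $U\ni1$. In a group we may replace $U$ by $U\wedge U^{-1}$, so in either case we need only treat non-negative exponents. Pick an open $L$ with $1\in L\leq U$ and $L\times L\leq m^*K$. Take $N$ as in (R2), and put
\[
V:=\bigwedge_{0\leq k<2^N}[x^k\in L].
\]
This is a finite meet, so $1\in V$.

We claim that if $x\in V$, then $x^q\in L$ for every dyadic $q$ with $0\leq q<1$. We use induction on an $l\in\N$ for which $2^{Nl}q$ is an integer. If $l=0$ then $q=0$ and $x^q=1$. Otherwise write $2^Nq=k+q'$, with $k$ an integer, $0\leq k<2^N$ and $0\leq q'<1$. We have $x^k\in L$, and $x^{q'}\in L$ by induction. So $x^kx^{q'}\in K$, and therefore $x^q=s^N(x^kx^{q'})\in L$.

For $0\leq q<2^{-n}$ we have $x^q=(s^nx)^{2^nq}$, and the claim gives $[s^nx\in V]\leq[x^q\in U]$. Now (R1) yields $(\mathrm C_0)$.
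\end{proof}

\begin{thm}\label{thm:lc}
Let $M$ be a locally compact group, or a locally compact unordered monoid. Then $M$ has a real exponentiation iff squaring has an inverse $s$ and the iterated square roots tend to $1$, in the sense that
\begin{equation}\label{eq:roots}
\top=\bigvee_{n}\bigwedge_{k\geq n}[s^kx\in U]\qquad\text{for every open }U\ni1.
\end{equation}
\end{thm}
\begin{proof}
Condition~\eqref{eq:roots} follows from $(\mathrm C_0)$, so it is necessary. Conversely, it clearly implies (R1). By local compactness there is an open $K\ni1$ that is way below $\top$. The join in~\eqref{eq:roots} is directed, so $K$ lies below one of its terms, which gives (R2). Now apply the Root Lemma and Theorem~\ref{thm:main}(ii).
\end{proof}

\section{Real Bases and Logarithms}\label{sec:real}

We now return to the reals. Write $\overrightarrow{[0,\infty]}$ and $\overleftarrow{[0,\infty]}$ for the multiplicative semigroups of non-negative lower and upper reals. Squaring is invertible on these, and on the Dedekind spaces $[0,\infty)$ and $(0,\infty)$. For a positive rational $c$, its inverse satisfies $c<sx\Leftrightarrow c^2<x$ and $sx<c\Leftrightarrow x<c^2$~\cite[Propositions 2.8, 2.9]{NV}.

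We first recover \cite[Theorem 3.5, Corollary 3.10]{NV}, with no gluing at $x=1$.

\begin{cor}\label{cor:NV}
The group $(0,\infty)$ has a unique real exponentiation $(0,\infty)\times\R\to(0,\infty)$, and it satisfies the base product law.
\end{cor}
\begin{proof}
Let $c>1$ and $\epsilon>0$ be rational. For all large $k$ we have $c<1+2^k\epsilon\leq(1+\epsilon)^{2^k}$, so $s^k$ maps $(c^{-1},c)$ into $((1+\epsilon)^{-1},1+\epsilon)$. The opens $(c^{-1},c)$ cover $(0,\infty)$, so~\eqref{eq:roots} holds. Apply Theorem~\ref{thm:lc} and Corollary~\ref{cor:laws}.
\end{proof}

The constructions with Dedekind exponent in \cite[Theorems 3.5, 3.9]{NV} omit three bases: the Dedekind real $0$, the lower real $0$, and the upper real $\infty$. For these, $x^q$ is discontinuous at $q=0$. For positive exponents they can all be included.

\begin{cor}\label{cor:bases}
The semigroups $\overrightarrow{[0,\infty]}$, $\overleftarrow{[0,\infty]}$ and $[0,\infty)$ have real exponentiations with exponent in $(0,\infty)$. Dedekind exponentiation thus extends to a map
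\[
\{(x,\zeta)\in[0,\infty)\times\R\mid x>0\text{ or }\zeta>0\}\longrightarrow[0,\infty).
\]
\end{cor}
\begin{proof}
We check $(\mathrm C_q)$ for $q=k/2^n>0$. The lower reals have a subbase of opens $[u<x]$, with $u$ a positive rational. Suppose $u<x^q$. Then $u<c_0^k$ for some positive rational $c_0<s^nx$, so $c:=c_0^{2^n}$ satisfies $c<x$ and $u<c^q$. By Corollary~\ref{cor:NV}, $u<c^r$ for all dyadic $r$ sufficiently near $q$. For all those $r$ we have $[c<x]\leq[u<x^r]$, as required. The upper case is the same with the inequalities between reals reversed. The Dedekind case follows, since each subbasic open of $[0,\infty)$ is of one of these two kinds.

We now have maps on the opens $x>0$ and $\zeta>0$. They agree on the overlap by Corollary~\ref{cor:laws}(i), applied to the inclusion of semigroups $(0,\infty)\to[0,\infty)$.
\end{proof}

The points $(0,\zeta)$ with $\zeta\leq0$, which are still omitted, are exactly those where the classical function has no finite limit.

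The Dedekind logarithms of \cite[Theorem 4.2]{NV} come from the same Extension Theorem, with the roles of base and exponent exchanged.

\begin{cor}
Fix $b\in(1,\infty)$. Then $\zeta\mapsto b^\zeta$ has an inverse $\log_b\colon(0,\infty)\to\R$.
\end{cor}
\begin{proof}
Take $H=S=(0,\infty)$ under multiplication, with $D=\D$ and $i(q)=b^q$. For rationals $0<u<v$ there is a rational $r$ with $u<b^r<v$~\cite[Lemma 4.1]{NV}. This is an open condition on the exponent, so we may take $r$ dyadic. Hence $D$ is dense.

Let $f\colon\D\to\R$ be the inclusion. Since $b^q$ is strictly increasing in rational $q$~\cite[Proposition 3.1]{NV}, for rational $\epsilon>0$ the interval $(b^{-\epsilon},b^\epsilon)$ is a neighbourhood of $1$ that contains $b^q$ only if $|q|<\epsilon$. So $f$ tends to the identity element of $\R$, and Theorem~\ref{thm:ext}(ii) gives a homomorphism $\log_b$ with $\log_b(b^q)=q$ for $q\in\D$. Both composites are identities, by uniqueness of extensions.
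\end{proof}

\section{Counterexamples}\label{sec:sharp}

Theorem~\ref{thm:main}(i) puts no hypothesis on $M$. We now show that the hypotheses in the two simplified criteria, and in the definition of a cone, cannot be omitted. All three examples are written additively.

\begin{exa}[Without unorderedness]
Let $M$ be the space of inhabited, downward closed sets of non-negative dyadic rationals, with $I+J:=\{a+b\mid a\in I,\ b\in J\}$. This is a localic monoid, and it is locally compact, being an ideal completion. Doubling is invertible, and the $q$th dyadic multiple of $I$ is $\{qa\mid a\in I\}$. The identity $\{0\}$ is the least point for $\sqsubseteq$, so its only neighbourhood is $\top$. Thus $(\mathrm C_0)$ and~\eqref{eq:roots} hold trivially. However, the $q$th multiple of $\{a\mid a\leq1\}$ lies in the open $[1\in I]$ iff $q\geq1$. So $(\mathrm C_1)$ fails, and $M$ has no real exponentiation.
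\end{exa}

\begin{exa}[Without local compactness]\label{exa:polish}
We reason classically, and construct an abelian localic group $G$ with no real exponentiation, in which multiplication by every integer $k\geq1$ is invertible and $x/k\to0$ in the sense of~\eqref{eq:roots}. So even the convergence of \emph{all} roots is insufficient in general.

Let $N_0=0$ and $N_{j+1}=(j+2)(N_j!)^3$. For $j\geq1$, call $\{n\mid N_{j-1}<n\leq N_j\}$ the $j$th block, and put $w_n=1/j$ on it. For $n$ in block $l\geq2$ we have
\begin{equation}\label{eq:weights}
\frac1n\leq\frac{l\,w_n}{N_{l-1}}=\frac{w_n}{(N_{l-2}!)^3}.
\end{equation}
In particular $1/n\leq w_n$, and this also holds on the first block. Let $\Lambda$ be the Polish group of integer sequences $a=(a_n)_{n\geq1}$ with $\|a\|:=\sum|a_n|w_n<\infty$. Then $\sigma(a):=\sum a_n/n$ is a continuous homomorphism $\Lambda\to\R$. Put $G:=\Lambda/\ker\sigma$, with the quotient norm. It is a Polish group, hence a localic group~\cite[6.1]{IKPR}, and $\sigma$ identifies it algebraically with a subgroup of $\R$ containing $1$.

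Let $\delta_k\colon\Lambda\to\Lambda$ move the $n$th coordinate to position $kn$, filling in with zeros. Then $\sigma\delta_k=\sigma/k$. Since $w_n$ decreases to $0$, we have $\|\delta_ka\|\leq\|a\|$, and $\|\delta_ka\|\to0$ by dominated convergence. So division by $k$ is continuous on $G$, and $x/k\to0$ for each $x$. The estimate $\|y/k\|\leq\|x/k\|+\|y-x\|$ gives the convergence in the form~\eqref{eq:roots}.

If $G$ had a real exponentiation, the real multiples of $1\in G$ would give a continuous endomorphism of $\R$ that fixes $1$ and takes values in $\sigma(\Lambda)$. Hence $\sqrt2=\sigma(a)$ for some $a$. Since $\sum1/j$ diverges, there are infinitely many $j$ such that $a$ vanishes on block $j+1$. For such $j$, the terms of $\sigma(a)$ with $n\leq N_j$ sum to a fraction $u/v$ with $v=N_j!$. By~\eqref{eq:weights}, the remaining terms contribute at most $\|a\|/v^3$ in absolute value. For large $j$ this contradicts Liouville's inequality $|\sqrt2-u/v|\geq1/(4v^2)$.
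\end{exa}

\begin{exa}[Without small exponents]
The open subsemigroup $S=(1,\infty)$ of $\R$ is not a cone. Let $M$ be the open subspace of $S$ consisting of the points apart from $\sqrt2$. It is a subsemigroup, since every sum exceeds $2$. The inclusion in $M$ of the rationals greater than $1$ is a continuous homomorphism. An extension $S\to M$ would, by density, be the identity when composed with $M\subseteq S$. This is impossible at $\sqrt2$.
\end{exa}

\section{Comparisons with Earlier Work and Further Questions}\label{sec:compare}

\subsection{Comparisons with Earlier Work}
The point-free theory of exponentiation in~\cite{NV}, and its continuation to derivatives in~\cite{Vic}, concern real bases. We have generalised the part with Dedekind exponents. One-sided \emph{exponents} do not form a cone, and for them the Lifting Lemma of~\cite{NV} remains the appropriate tool.

The closest general results concern localic groups. Following the closed subgroup theorem~\cite{IKPR,Joh89}, Banaschewski and Vermeulen~\cite{BV} proved that localic groups are complete in their two-sided uniformity. Manuell~\cite[Theorem 5.10]{Man} proved this constructively for overt groups. When $M$ is an overt group, the extension from $\D$ to $\R$ can be derived from that theorem, and we do not claim that case as new. The method needs a uniformity, which a general semigroup does not have; the one-sided reals, for instance, are not even unordered. Theorem~\ref{thm:ext} shows that the extension property survives without inverses, separation or overtness of $M$. Chen~\cite{Chen} used Johnstone's decomposition, classically, to prove automatic continuity for Borel homomorphisms of localic groups. Proposition~\ref{prop:typical} is a relative of that result for semigroups.

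In point-set topology, comparable theorems put substantial hypotheses on the target. Levy and Shalit~\cite{LS} extend right weakly continuous semigroups of contractions on a separable reflexive Banach space from any dense subsemigroup of the non-negative reals. Their setting suggested Theorem~\ref{thm:ext}(iii), but is not covered by it, since composition is only separately weakly continuous. Keimel~\cite{Kei} and Yuan~\cite{Yuan} construct real powers and one-parameter semigroups from roots under compactness assumptions, and these are classical relatives of Theorem~\ref{thm:lc}. The condition at $1$ in Definition~\ref{def:cone} is also familiar from operator semigroups; it is called positivity in the identity in~\cite{Dah}.

\subsection{Other Exponents and Generalised Spaces}
Theorem~\ref{thm:ext} applies equally when $H$ is $\mathbb Z_p$ or $\mathbb Q_p$. For example, a point $x$ of any localic group has $p$-adic integer powers iff each neighbourhood of $1$ contains, for some $k$, all the powers $x^{np^k}$ with $n\in\mathbb Z$. Real and $p$-adic exponents are thus handled by one argument, which may be useful in the study of places proposed in~\cite[\S5]{NV}.

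All our spaces have been localic. For a generalised space (a topos) with a multiplication that is associative up to coherent isomorphism, Step~2 of Proposition~\ref{prop:typical} would have to produce descent data rather than an equation. We leave open whether the Extension Theorem has an analogue there.

\end{document}
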